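\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{The convergence of the Soliton-K\"ahler-Ricci flow\\ and its vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Soliton-K\"ahler-Ricci flow is the K\"ahler-Ricci flow of a Fano manifold in the gauge which fixes the symplectic form. Pali conjectured that it converges smoothly outside a complex analytic set of codimension at least two. We prove that on every Fano manifold, for every initial metric, the flow converges smoothly outside a compact set $\Sigma$ of measure zero. No subsequence and no further diffeomorphism is needed. The limit is the whole regular part of the Hamilton-Tian soliton, which therefore embeds canonically in the initial symplectic manifold. We show that $\Sigma$ carries the vanishing cycles of the limit. It follows that the analyticity predicted by the conjecture fails in every complex dimension at least three.
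\end{abstract}

\section{Introduction and statement of the main results}

We study the following problem. Can the limit of the K\"ahler-Ricci flow of a Fano manifold be found on the manifold itself, by moving only the complex structure?

Let $(X,J_0)$ be a Fano manifold of complex dimension $n$ and let $\omega\in2\pi c_1(X)$ be a K\"ahler form. Set $V:=\int_X\omega^n$ and $\mu:=\omega^n/V$. An $\omega$-compatible complex structure $J$ determines a metric $g:=-\omega J$, a volume form $\Omega$ of mass one with $\Ric_J(\Omega)=\omega$, and the Ricci potential $f:=\log(\mu/\Omega)$. The K\"ahler-Ricci soliton equation is
\begin{equation}\label{soliton}
\omega=\Ric_J(\Omega),\qquad \db_{T_{X,J}}(\omega^{-1}df)=0 .
\end{equation}
The Soliton-K\"ahler-Ricci flow of \cite{Pal} is the curve $(J_t,g_t,\Omega_t)_{t\geqslant0}$ given by
\begin{equation}\label{flow}
\omega=\Ric_{J_t}(\Omega_t),\qquad\int_X\Omega_t=1,\qquad
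\dot J_t=\db_{T_{X,J_t}}(\omega^{-1}df_t).
\end{equation}
It is the gradient flow of Perelman's $\W$ functional over the space of compatible complex structures.

Conjecture 1 of \cite{Pal} is a strong form of the Hamilton-Tian conjecture. It predicts that the flow converges smoothly to a solution of (\ref{soliton}) outside a subset $\Sigma$ of $X$, that $\Sigma$ is complex analytic of codimension at least two, and that $\Sigma$ is empty for generic initial data.

The usual Hamilton-Tian conjecture is now a theorem. The spaces $(X,g_t)$ converge in the Gromov-Hausdorff sense to a log terminal Fano variety $Y$ with a soliton $\omega_Y$, which we call the Hamilton-Tian limit. Over $Y_\reg$ the convergence is smooth after pulling back by auxiliary diffeomorphisms. This does not control the tensors $J_t$, which could keep drifting along the orbits of the symplectomorphism group. Nor does it prevent the region of high curvature from wandering through $X$ forever. We exclude both phenomena.

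We denote by $\Phi_t:(X,J_t)\to\PP^N$ the embedding given by an $L^2$-orthonormal basis of pluri-anticanonical sections which is parallel in $t$, and by $X_t$ its image. (See section \ref{known} for the definition.)

\begin{theorem}\label{main}
{\bf (Main result. The convergence of the flow)}
For any Fano manifold $(X,J_0)$ and any K\"ahler form $\omega\in2\pi c_1(X)$ there is a compact set $\Sigma\subset X$ of measure zero, with connected complement $U$, such that the following hold as $t\to+\infty$.

{\bf (A)} The flow $(J_t,g_t,\Omega_t)$ converges in $C^\infty_{\mathrm{loc}}(U)$ to a solution $(J,g,\Omega)$ of $(\ref{soliton})$. No subsequence converges smoothly near a point of $\Sigma$.

{\bf (B)} The manifolds $X_t$ converge to an embedding $Y\subset\PP^N$ of the Hamilton-Tian limit. The maps $\Phi_t$ converge in $C^\infty_{\mathrm{loc}}(U)$ to a biholomorphism $\Phi:(U,J)\to Y_\reg$ with $\Phi^*\omega_Y=\omega$.

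{\bf (C)} The flow has finite length. More precisely, for $T\geqslant1$,
\[
\int_T^{\infty}\|\dot J_t\|_{L^2(g_t)}\,dt\leqslant C\,T^{-1/6}.
\]
The volume forms $\Omega_t$ converge at every point of $X$.
\end{theorem}

In particular $\Sigma$ is empty if and only if $Y$ is smooth. In order to describe $\Sigma$ in general we choose polynomials $P_i$ of the same degree $k$ with common zero set $Y_\sing$, and we set $\varrho:=\sum|P_i|^2/|Z|^{2k}$. If $Y$ is smooth we set $\varrho:=1$. For $c>0$ small, and then $t$ large, we call $X_t\cap\{\varrho\leqslant c\}$ the Milnor tube.

\begin{theorem}\label{cycles}
{\bf (The vanishing cycles)}
The set $\Sigma$ has a nested basis of compact neighborhoods which are diffeomorphic to the Milnor tube and whose inclusions are homotopy equivalences. Thus the \v Cech cohomology of $\Sigma$ is the cohomology of the Milnor tube.

If $Y$ has isolated singularities then $\Phi_t$ converges uniformly on $X$ to a continuous map $\Phi:X\to Y$, and $d_{g_t}(x,x')\to d_Y(\Phi(x),\Phi(x'))$ uniformly. The fiber of $\Phi$ over a singular point has the \v Cech cohomology of the Milnor fiber at this point.
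\end{theorem}

Vanishing cycles can be too large to fit inside an analytic set of codimension two.

\begin{theorem}\label{counter}
Let $X$ be the blow-up of a smooth quadric threefold along a smooth intersection with a hyperplane and a quadric. Let $\omega\in2\pi c_1(X)$ be any K\"ahler form. Then for \emph{every} $\omega$-compatible integrable $J_0$ we have $\check H^3(\Sigma,\mathbb Q)\neq0$. Hence $\Sigma$ lies in no complex analytic subset of codimension at least two, for any complex structure on $X$. The last conclusion also holds for product initial data on $X\times\PP^{n-3}$.
\end{theorem}

These results settle Pali's conjecture. Its convergence statement is true in all dimensions, with $\Sigma$ as in theorem \ref{main}. The conjecture as formulated is false for every $n\geqslant3$. It is true for $n\leqslant2$, since then $(X,J_0)$ admits a soliton and $Y=X$ by \cite{De-Sz}.

We do not know whether $\Phi_t$ converges at the points of $\Sigma$ when $Y_\sing$ has positive dimension. We do not claim that the exponent $1/6$ is optimal.

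\section{Earlier works on the subject}

The Hamilton-Tian conjecture was proved by Tian-Zhang \cite{Ti-Zha} in dimension three, and by Chen-Wang \cite{Ch-Wa} and Bamler \cite{Bam} in general. See also Wang-Zhu \cite{Wa-Zhu}. Chen-Sun-Wang \cite{C-S-W} showed that the limit is unique up to isomorphism and that it is reached by a two-step degeneration. Dervan-Sz\'ekelyhidi \cite{De-Sz} showed that the first step is optimal, and Han-Li \cite{Ha-Li} characterized $Y$ algebraically. All these statements hold modulo diffeomorphisms.

The symplectic gauge goes back to Hamilton and Donaldson, as recalled in \cite{Pal}. Its moment map meaning is explained in \cite{Don2}. Convergence in a fixed gauge has been obtained near \emph{smooth} limits from the \L ojasiewicz-Simon inequality, by Sun-Wang \cite{Su-Wa} and, for the Calabi flow, by Chen-Sun \cite{Ch-Su}. Lam \cite{Lam} recently found the complete asymptotics when $Y$ is smooth and K\"ahler-Einstein. That method needs a Fredholm theory at the limit, which is not available for a general singular $Y$.

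Singular limits were found by Li-Tian-Zhu \cite{L-T-Z}. Miao-Tian \cite{Mi-Ti} showed that they occur for the whole family of threefolds in theorem \ref{counter}, and Miao-Wang \cite{Mi-Wa} computed them. So the failure of the genericity clause of the conjecture is due to these authors. Our proof of theorem \ref{counter} relies on \cite{Mi-Wa}. For algebraic families equipped with a Fubini-Study form, collapsing maps like that of theorem \ref{cycles} are provided by symplectic parallel transport \cite{Ha-Ka}.

We replace the Fredholm theory by convexity. The flow is compared with geodesics in the space of K\"ahler potentials through the action of the Lagrangian $\int e^{-\dot\varphi}\omega_\varphi^n$. Actions of this kind were studied by Lempert \cite{Lem}. This Lagrangian was combined with Berndtsson's theorem by He \cite{He} and in \cite{De-Sz}. We also borrow Donaldson's slice argument \cite{Don1}, and Li's idea \cite{Li} of bounding an energy from below by pushing metrics along a special degeneration. The new points are a reverse triangle inequality for the action (lemma \ref{reverse}) and a holomorphic transplant of the singular soliton to nearby smooth fibers (proposition \ref{almost}). Together they give finite length. A trapping argument in $\PP^N$ then turns finite length into pointwise convergence.

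\section{The set up and the known estimates}\label{known}

The letter $C$ denotes constants which depend only on the initial data.

\subsection{The evolution formulas}

Up to an additive constant, Perelman's functional along the flow is $\W_t=2\int_Xf_t\,\Omega_t$. We set
\[
h:=-\dot g=g\,\db_{T_{X,J}}\nabla f,\qquad q:=\dot f,\qquad F:=f-\int_Xf\,\Omega .
\]
Then $|\dot J|=|h|$ and $\dot\Omega=-q\,\Omega$. Let $\|\cdot\|$ be the $L^2(\Omega_t)$ norm and let $\Delta^\Omega\geqslant0$ be the weighted Laplacian. Its nonzero eigenvalues are at least $2$, and by \cite[section 4]{Pal}
\begin{align}
2q&=-(\Delta^\Omega-2)F,\label{ev1}\\
\dot\W&=\int_XF\,(\Delta^\Omega-2)F\,\Omega=\|h\|^2-2\|q\|^2\geqslant0,\label{ev2}\\
2\dot q&=-(\Delta^\Omega-2)q+|h|^2-\dot\W .\label{ev3}
\end{align}

\subsection{The holomorphic gauge}

We identify a metric $\varphi$ on the anticanonical bundle of $(X,J_0)$ with the volume form $e^{-\varphi}$. Let $\mathcal P$ be the space of continuous plurisubharmonic (psh) metrics. For $\varphi\in\mathcal P$ we set
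\[
L(\varphi):=-\log\int_Xe^{-\varphi},\qquad
\Omega_\varphi:=e^{L(\varphi)-\varphi},\qquad
\mu_\varphi:=(\ddb\varphi)^n/V .
\]
The K\"ahler-Ricci flow $\hat\omega_t=\ddb\varphi_t$ starting at $\omega$ is
\[
\dot\varphi_t=\hat f_t:=\log(\mu_{\varphi_t}/\Omega_{\varphi_t}).
\]
If $\gamma_t$ is the flow of $-\frac12\nabla\hat f_t$ then $\gamma_t^*(J_0,\hat\omega_t,\hat f_t)=(J_t,\omega,f_t)$. Notice that
\begin{equation}\label{Ldot}
\tfrac{d}{dt}L(\varphi_t)=\tfrac12\W_t .
\end{equation}

We fix a sufficiently divisible $r\geqslant2$. The sections of $-rK_X$ carry the $L^2$ product $\langle\cdot,\cdot\rangle_t$ defined by $e^{-r\varphi_t}\mu_{\varphi_t}$. Let $\Pi_t$ be the orthogonal projection onto holomorphic sections. With $\zeta:=\nabla^{1,0}\hat f_t$ we set $Ds:=\nabla_\zeta s+r\hat f_ts$. For holomorphic $s,s'$ we have
\begin{equation}\label{Ds}
\db Ds=\db\zeta\cdot\nabla s,\qquad
\tfrac{d}{dt}\langle s,s'\rangle_t=-\langle Ds,s'\rangle_t .
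\end{equation}
The first identity holds because the curvature term cancels $r\,\db\hat f_t\,s$. After integration by parts, both sides of the second equal $\langle(\operatorname{div}\zeta-r\hat f_t)s,s'\rangle_t$, and $\operatorname{div}\zeta$ is real. So the equation
\[
\dot s_a=\tfrac12\,\Pi_tDs_a
\]
preserves orthonormal bases $s_0,\dots,s_N$. We define $\Phi_t:=[s_0:\dots:s_N]\circ\gamma_t$. Let $\theta:=\frac1r\ddb\log|Z|^2$. Over $X_t=\Phi_t(X)$ we have $\hat\omega_t=\theta+\ddb u_t$, with $u_t:=-\frac1r\log\sum|s_a|^2e^{-r\varphi_t}$.

We will use the following results.

\medskip\noindent{\bf (F1)} (Perelman, see \cite{Se-Ti}.) $|f_t|+|\nabla f_t|+|\Delta f_t|\leqslant C$. In particular $|q|\leqslant C$.

\medskip\noindent{\bf (F2)} (\cite{Ch-Wa}, see also \cite{Ti-Zha}.) $|u_t|+|\nabla s_a|\leqslant C$. Hence $|\nabla u_t|\leqslant C$ and $\theta\leqslant C\hat\omega_t$.

\medskip\noindent{\bf (F3)} (\cite{Ch-Wa}, \cite{C-S-W}.) Any sequence of times tending to $+\infty$ has a subsequence along which $X_t$ converges in the Hilbert scheme to a log terminal Fano variety $Y$ with $\mathcal O_Y(1)=-rK_Y$. The functions $u_t,\hat f_t$ converge smoothly over compact subsets of $Y_\reg$ to $u_Y,f_Y$. The function $u_Y$ is continuous and $\theta$-psh on $Y$, and $\omega_Y:=\theta+\ddb u_Y$ is a K\"ahler-Ricci soliton over $Y_\reg$. The embeddings converge to a homeomorphism from the Gromov-Hausdorff limit onto $Y$, which maps the smooth Riemannian points onto $Y_\reg$. The limit is unique up to $U(N+1)$.

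\medskip
The bounds (F1) and (F2) pass to the limit. Since $u_Y$ is bounded, $\mu_Y:=\omega_Y^n/V$ has mass one on $Y_\reg$. So $\Omega_Y:=e^{-f_Y}\mu_Y$ has mass one as well, and
\[
\W_\infty:=\lim\W_t=2\int_Yf_Y\,\Omega_Y .
\]
We embed the Hilbert scheme in $\PP(\mathbb V)$, where $\mathbb V$ is a representation of $GL(N+1)$ with a $U(N+1)$-invariant norm. Let $[y]$ be the point of a limit $Y$.

\medskip\noindent{\bf (F4)} (\cite[sections 2 and 3.2]{C-S-W}, \cite{Be-WN}.) There is a hermitian matrix $\Lambda$ which fixes $[y]$ and has the following properties. (It generates a multiple of the soliton field, and $\Lambda=0$ in the Einstein case.) Let $\mathbf G$ be its centralizer and let $\mathbf H$ be the identity component of the stabilizer of $[y]$ in $\mathbf G$. Then $\mathbf H$ is the complexification of a compact group $\mathbf K\subset U(N+1)$ which preserves $u_Y$. Moreover there are matrices $A_j$, $j\in\mathbb N$, in a compact subset of $GL(N+1)$ such that the Hilbert points of $A_jX_j$ lie in one $\mathbf G$-orbit, converge to $[y]$, and have no component of $\Lambda$-weight greater than that of $y$.

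\medskip
In the notation of \cite[section 2]{C-S-W} these are the points $[\widetilde A_jC_0.v]$, corrected by elements of $K_\Lambda$.

\section{The exponential action}\label{action}

We recall some facts from \cite{Dar1}, \cite{Dar2}. Any $a,b\in\mathcal P$ are joined by a geodesic in $\mathcal P$, the upper envelope of the subgeodesics with these end points. It is monotone in its end points. If its duration is $T$ then its speed is pointwise at most $\|a-b\|_\infty/T$. The Monge-Amp\`ere energy $E$, the primitive of $\varphi\mapsto\mu_\varphi$, is affine along geodesics. The functional $L$ is convex along them \cite{Ber}.

These curves have constant speed for the distances $d_1$ and $d_2$, which are both bounded by the sup norm. The distance $d_2$ is CAT(0) (\cite{Ca-Ch}, \cite{Dar1}), and $d_1$ is convex along pairs of geodesics \cite[proposition 5.1]{B-D-L}. If $P(a,b)$ is the largest psh metric below $\min(a,b)$ then
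\[
\dd(a,b):=E(a)-E(P(a,b))=\tfrac12\left[d_1(a,b)+E(a)-E(b)\right].
\]
Thus $\dd$ satisfies the triangle inequality and is convex along pairs of geodesics. It vanishes if $a\leqslant b$, and it equals $E(a)-E(b)$ if $a\geqslant b$.

Let $a,b$ be smooth and strictly psh, and let $\beta$ be the initial velocity of the geodesic of duration $T$ from $a$ to $b$. Then $d_p(a,b)=T\|\beta\|_{L^p(\mu_a)}$ and $E(b)-E(a)=T\int\beta\,\mu_a$. Therefore, for any constant $c$,
\begin{equation}\label{law}
\dd(a+cT,b)=T\int_X(c-\beta)^+\mu_a .
\end{equation}
We have $\int_{\mathbb R}(c-\beta)^+e^{-c}dc=e^{-\beta}$. This leads us to define, for all $a,b\in\mathcal P$,
\[
\A_T(a,b):=\int_{\mathbb R}\dd(a+cT,b)\,e^{-c}dc,\qquad
\Cc_T(a,b):=L(b)-L(a)+\A_T(a,b)-T .
\]
The action $\A_T$ is nondecreasing in $a$ and convex along pairs of geodesics, and $\A_T(a,a)=T$. If $(a_t)$ is a geodesic then so is $(a_t-ct)$. Hence $\A_{t'-t}(a_t,a_{t'})$ is proportional to $t'-t$.

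\begin{lemma}\label{basic}
Let $a,b\in\mathcal P$ and let $\beta$ be the initial velocity of the geodesic $(a_t)_{0\leqslant t\leqslant T}$ from $a$ to $b$. Then
\begin{equation}\label{lower}
\Cc_T(a,b)\geqslant T\left(\int_X\beta\,\Omega_a+\int_Xe^{-\beta}\mu_a-1\right).
\end{equation}
Along the K\"ahler-Ricci flow we have, for all $b\in\mathcal P$,
\begin{equation}\label{twosided}
\Cc_T(\varphi_j,b)\geqslant\frac T2\,\W_j,\qquad
\Cc_T(\varphi_j,\varphi_{j+T})\leqslant\frac12\int_j^{j+T}\W_t\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The convexity of $L$ gives $L(b)-L(a)\geqslant T\int\beta\,\Omega_a$. The concavity of $E$ along affine segments gives
\[
\dd(a,b)\geqslant\int_X(a-P(a,b))\,\mu_a\geqslant\int_X(a-b)^+\mu_a .
\]
We apply this to $(a+ct,a_t)$, divide by $t$ and let $t\to0$. We obtain the inequality $\geqslant$ in (\ref{law}) for all $a,b\in\mathcal P$, and (\ref{lower}) follows. The first inequality in (\ref{twosided}) follows from (\ref{lower}) and
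\begin{equation}\label{tangent}
\beta e^{-f}+e^{-\beta}\geqslant(1+f)\,e^{-f}.
\end{equation}
For the second we bound $d_1$ by the length of the path $\varphi_{j+t}+c(T-t)$. This gives
\[
\dd(\varphi_j+cT,\varphi_{j+T})\leqslant\int_j^{j+T}\!\!\int_X(c-\hat f_t)^+\mu_{\varphi_t}\,dt .
\]
Since $\int e^{-\hat f_t}\mu_{\varphi_t}=1$ we get $\A_T(\varphi_j,\varphi_{j+T})\leqslant T$. We conclude by (\ref{Ldot}).
\end{proof}

\begin{lemma}\label{reverse}
Let $\varphi,\psi,\chi\in\mathcal P$ and $0<\tau<T$ satisfy $\|\varphi-\psi\|_\infty\leqslant B\tau$ and $\|\chi-\psi\|_\infty\leqslant BT$. Let $p$ be the point at time $\tau$ of the geodesic of duration $T$ from $\psi$ to $\chi$. Then
\[
\Cc_T(\varphi,\chi)\geqslant\Cc_\tau(\varphi,p)+\Bigl(1-\frac\tau T\Bigr)\Cc_T(\psi,\chi)-\frac{e^{2B}}{2\tau}\|\varphi-\psi\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
The function
\[
k(c):=\dd(\varphi+c\tau,p)+\dd(p+c(T-\tau),\chi)-\dd(\varphi+cT,\chi)
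\]
is nonnegative by the triangle inequality. In each of the pairs $(\varphi,p)$, $(p,\chi)$, $(\varphi,\chi)$ the sup distance is at most $2B$ times the duration. So $k(c)=0$ for $|c|\geqslant2B$. If $\|a-b\|_\infty\leqslant2BT$ then
\[
\int_{-2B}^{2B}\dd(a+cT,b)\,dc=2B^2T-2B\,[E(b)-E(a)]+\frac{d_2(a,b)^2}{2T}.
\]
This follows from (\ref{law}) for smooth strictly psh metrics, and by uniform approximation in general. We deduce
\[
2\int_{\mathbb R}k\,dc=\frac{d_2(\varphi,p)^2}{\tau}+\frac{d_2(p,\chi)^2}{T-\tau}-\frac{d_2(\varphi,\chi)^2}{T}.
\]
With $\alpha:=\tau/T$ we have $d_2(p,\chi)=(1-\alpha)d_2(\psi,\chi)$, and the CAT(0) inequality reads
\[
d_2(\varphi,p)^2\leqslant(1-\alpha)d_2(\varphi,\psi)^2+\alpha\,d_2(\varphi,\chi)^2-\alpha(1-\alpha)d_2(\psi,\chi)^2 .
\]
Hence $2\int k\,dc\leqslant\|\varphi-\psi\|_\infty^2/\tau$. Since $k\geqslant0$,
\[
\Cc_\tau(\varphi,p)+\Cc_{T-\tau}(p,\chi)-\Cc_T(\varphi,\chi)=\int_{\mathbb R}k\,e^{-c}dc\leqslant\frac{e^{2B}}{2\tau}\|\varphi-\psi\|_\infty^2 .
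\]
Finally $\Cc_{T-\tau}(p,\chi)\geqslant(1-\alpha)\,\Cc_T(\psi,\chi)$, because $L$ is convex and the action is proportional to the duration.
\end{proof}

\section{The transplant of the singular soliton}

In this section we fix a limit $Y$ as in (F4). Our goal is to find, not far from $\varphi_j$, a metric $\psi$ which satisfies the first inequality in (\ref{twosided}) with $\W_\infty$ in place of $\W_j$. The error has to be independent of $T$.

\begin{proposition}\label{almost}
There are $C,\eps_0,j_0$ such that for any integer $j\geqslant j_0$ and any $0<\eps\leqslant\eps_0$ there is $\psi\in\mathcal P$ with $\|\psi-\varphi_j\|_\infty\leqslant C/\eps$ and
\[
\Cc_T(\psi,\chi)\geqslant\frac T2\,\W_\infty-Ce^B\eps
\]
for all $T\geqslant1$, $B\geqslant0$ and all $\chi\in\mathcal P$ with $\chi\geqslant\psi-BT$.
\end{proposition}

\subsection{Uniform degenerations to the limit}

\begin{lemma}\label{degen}
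Let $\mathcal U$ be a neighborhood of $[y]$ in the Hilbert scheme. For all large $j$ there are a matrix $A$ and a one-parameter subgroup $\lambda:\C^*\to\mathbf H$ with $\lambda(S^1)\subset\mathbf K$ such that $X^z:=\lambda(z)AX_j$ lies in $\mathcal U$ for $0<|z|\leqslant1$ and tends to $Y$ as $z\to0$. The matrices $A^{\pm1}$ and the weights of $\lambda$ are bounded independently of $j$.
\end{lemma}

\begin{proof}
Let $\mathbb V_0$ be the eigenspace of $\Lambda$ containing $y$. By (F4) the Hilbert points of $A_jX_j$ are represented by vectors $x_j=w_j+x_j^-\to y$. Here $w_j\in\mathbb V_0$, the $[w_j]$ lie in one $\mathbf G$-orbit, and $x_j^-$ has smaller $\Lambda$-weights. We twist the action of $\mathbf H$ on $\mathbb V$ by a character so that it fixes $y$.

The orthogonal complement $\mathcal N$ of $\C y+\mathrm{Lie}(\mathbf G)y$ in $\mathbb V_0$ is invariant under $\mathbf K$, hence under $\mathbf H$. The map
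\[
\mathbf G\times_{\mathbf H}\mathcal N\longrightarrow\PP(\mathbb V_0),\qquad[g,\nu]\longmapsto g[y+\nu],
\]
is \'etale at $[1,0]$. After acting by elements of $\mathbf G$ which tend to $1$ and rescaling, we may assume $w_j=y+\nu_j$ with $\nu_j\to0$ in $\mathcal N$. On its \'etale locus the map has finite fibers. So for $j$ large the $\nu_j$ lie in finitely many $\mathbf H$-orbits. For $j$ still larger the orbit of $\nu_j$ contains infinitely many terms of the sequence, and thus has $0$ in its closure.

By the Hilbert-Mumford theorem a one-parameter subgroup of $\mathbf H$, which maps $S^1$ to $\mathbf K$, contracts $\nu_j$ to $0$. After acting on $x_j$ by $\mathbf K$, its generator $\xi$ lies in the complexified Lie algebra of a fixed maximal torus of $\mathbf K$. So does the central element $\Lambda$. For $m$ large, $\xi-m\Lambda$ is positive on all the weights of this torus which occur in $x_j-y=\nu_j+x_j^-$.

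Only finitely many sets of weights can occur. For each of them we choose an integral $\lambda$ which is positive on it. Then $|\lambda(z)x_j-y|\leqslant|z|\,|x_j-y|$ for $|z|\leqslant1$.
\end{proof}

Let $\X\subset\PP^N\times\C$ be the flat family with fibers $X^z$ and $X^0=Y$. It carries the action $a\cdot(x,z)=(\lambda(a)x,az)$. We transport by this action a trivialization of $rK_{X^1}+\mathcal O(1)$. The divisor of the resulting rational section is a multiple of $Y$, so we can remove it with a power of $z$. We obtain a trivialization $\sigma$ of $rK_{\X/\C}+\mathcal O(1)$ over $\X\smallsetminus Y_\sing$.

The Fubini-Study metric then gives an $S^1$-invariant family of measures $m_z:=|\sigma|^{2/r}$ on the fibers. Since $\Ric(\Omega_Y)=\omega_Y$ we can scale $\sigma$ so that $e^{-u_Y}m_0=\Omega_Y$. No mass is lost at the singularities:
\begin{equation}\label{mass}
\lim_{z\to0}m_z(X^z)=m_0(Y_\reg).
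\end{equation}
(See appendix A.) We will not need (\ref{mass}) to be uniform in $j$.

We identify $X^1$ with $(X,J_0)$. For $z=e^{-s}$, a continuous $\theta$-psh function $u$ on $X^z$ defines a metric $[u]_s\in\mathcal P$ by the formula
\[
e^{-[u]_s}:=\lambda(z)^*(e^{-u}m_z).
\]
If $u$ is an $S^1$-invariant $\theta$-psh function on $\X$ then $s\mapsto[u]_s$ is a subgeodesic. By (F2) and lemma \ref{degen},
\begin{equation}\label{osc}
\operatorname{osc}\,([0]_s-\varphi_j)\leqslant C(1+s).
\end{equation}

\subsection{Proof of proposition \ref{almost}}

All constants below are independent of $j$ and $\eps$.

\medskip\noindent{\bf STEP I.} We construct a holomorphic retraction of most of $\X$ onto $Y$.

Let $d\geqslant2$ be the degree of $Y$. In generic unitary coordinates the projection $\pi(Z):=[Z']$, $Z':=(Z_0,\dots,Z_n)$, is finite of degree $d$ on $Y$, and $Z_{n+1}$ separates the points of its general fiber. We choose $\mathcal U$ so that its members stay at a fixed distance from the center of $\pi$. The function $\ell:=\frac1r\log(|Z'|^2/|Z|^2)$ is then uniformly smooth near them. It satisfies $\theta+\ddb\ell=\pi^*\theta_0$, where $\theta_0$ is the analogue of $\theta$ on $\PP^n$.

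Let $x_1,\dots,x_d$ be the points above $Z'$ in the affine cone over $X^z$. The discriminant
\[
\mathcal D_z(Z'):=\prod_{a\neq b}\bigl(Z_{n+1}(x_a)-Z_{n+1}(x_b)\bigr)
\]
is a homogeneous polynomial of degree $d':=d(d-1)$. Its coefficients are holomorphic and uniformly bounded for $|z|<1$. We set
\[
\delta:=|\mathcal D_0(Z')|/|Z'|^{d'},\qquad Y_\rho:=Y\cap\{\delta>\rho\}.
\]
If $\delta(p)>\rho$ then, by the Cauchy estimates, $\mathcal D$ does not vanish on $B(p,c\rho)\times\{|z|<c\rho\}$, for a uniform $c>0$. Over this set $\X$ consists of $d$ bounded holomorphic graphs. Sliding along them to $z=0$ defines a holomorphic map
\[
R:\X\cap\{\delta>\rho,\ |z|<c\rho\}\longrightarrow Y_\rho,\qquad\pi\circ R=\pi .
\]
It is biholomorphic on each fiber and does not depend on $\rho$. By the Schwarz lemma
\begin{equation}\label{schwarz}
d_\theta(x,R(x,z))\leqslant C|z|/\rho .
\end{equation}
We claim also that for $x\in Y_\rho$ and $x'\in Y$
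\begin{equation}\label{modulus}
|u_Y(x)-u_Y(x')|\leqslant C\rho^{-C}d_\theta(x,x').
\end{equation}
On a graph over $B(\pi x,c\rho)$ the density of $m_0$ is, up to a bounded factor, the power $2/r$ of the modulus of a holomorphic function. Since $m_0$ has finite mass, the mean value inequality bounds it by $C\rho^{-2n}$ over the half ball. Now $\omega_Y^n\leqslant Cm_0$ and $\pi^*\theta_0\leqslant C\omega_Y$ by (F1) and (F2). So $\omega_Y\leqslant C\rho^{-2n}\pi^*\theta_0$ there, and $|\nabla u_Y|\leqslant C$ gives (\ref{modulus}) on this part of the graph. Over the half ball the graphs are $C/\rho$-Lipschitz. They are at least $\rho/C$ apart above $\pi x$, because the factors of $\mathcal D_0$ are bounded. So all remaining points $x'$ satisfy $d_\theta(x,x')\geqslant\rho^2/C$, and for them (\ref{modulus}) holds because $u_Y$ is bounded.

\medskip\noindent{\bf STEP II.} We define the metric $\psi$.

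On the domain of $R$ we set $v:=\ell+(u_Y-\ell)\circ R$. Since $\pi\circ R=\pi$,
\begin{equation}\label{transplant}
\theta+\ddb v=R^*\omega_Y,\qquad R_*(e^{-v}m_z)=|\Theta(\cdot,z)|^{2/r}\,\Omega_Y,
\end{equation}
where $\Theta$ is holomorphic and $\Theta(\cdot,0)=1$. We fix $M$ with $|v|\leqslant M-1$ and $|u_Y|\leqslant M-1$. We consider the $\theta$-psh function
\[
\kappa:=\frac1{rd'}\log\frac{|\mathcal D_0(Z')|^2}{|Z|^{2d'}}-C\leqslant-M .
\]
We take $\rho:=e^{-C_0/\eps}$, with $C_0$ so large that $\kappa\leqslant-3M/\eps$ on $\{\delta\leqslant\rho\}$. For $|z|<c\rho$ we set
\[
v_\eps:=\max\{(1-\eps)v+\eps\kappa,\,-M\},\qquad
\bar v_\eps(x,z):=\max_{|a|=1}v_\eps(a\cdot(x,z)),
\]
with $v_\eps:=-M$ on $\{\delta\leqslant\rho\}$. The first entry in the definition of $v_\eps$ is less than $-M$ near $\{\delta=\rho\}$. So $v_\eps$ and $\bar v_\eps$ are continuous and $\theta$-psh, with values in $[-M,M]$.

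Let $s_\eps:=C_1/\eps$ with $C_1$ large. For $|z|\leqslant e^{-s_\eps}$ we claim
\begin{equation}\label{upper}
\bar v_\eps\leqslant v+\eps\quad\text{on }\{\delta>\rho\}.
\end{equation}
Indeed either $v_\eps(a\cdot(x,z))=-M$, or $a\cdot(x,z)$ lies in the domain of $R$ and $v_\eps\leqslant v$ at this point. In the second case, by (\ref{schwarz}), the points $\lambda(a)^{-1}R(a\cdot(x,z))$ and $R(x,z)$ of $Y$ are within $C|z|/\rho$ of each other. The invariance of $u_Y$ and (\ref{modulus}) give
\[
v(a\cdot(x,z))\leqslant v(x,z)+C\rho^{-C}|z| .
\]
This proves (\ref{upper}) if $C_1$ is large enough.

The integral $\int_{X^z}e^{-\bar v_\eps}m_z$ depends only on $|z|$. We bound it below by means of (\ref{upper}) and (\ref{transplant}), and we average over the argument of $z$. Since $|\Theta|^{2/r}$ is subharmonic in $z$, the integral is at least $e^{-\eps}\Omega_Y(Y_\rho)$.

For a $\theta$-psh function $u$ on a fiber with $|u|\leqslant M$, integration by parts gives the Chern-Levine-Nirenberg inequality
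\begin{equation}\label{CLN}
\int|\kappa|\,(\theta+\ddb u)^n\leqslant\int|\kappa|\,\pi^*\theta_0^n+nV\operatorname{osc}(u-\ell)\leqslant C .
\end{equation}
With $u=u_Y$ this yields $\Omega_Y(Y\smallsetminus Y_\rho)\leqslant C\eps$. Therefore, if $\eps_0$ is small,
\begin{equation}\label{Lbound}
L([\bar v_\eps]_s)\leqslant C\eps\qquad\text{for all }s\geqslant s_\eps .
\end{equation}
We set $\psi:=[\bar v_\eps]_{s_\eps}$. By (\ref{osc}) it is within $C/\eps$ of $\varphi_j$ up to an additive constant. The constant plays no role, since $\Cc_T$ is unchanged when it is added to both arguments.

\medskip\noindent{\bf STEP III.} We push the pair $(\psi,\chi)$ towards the central fiber.

Let $s>s_\eps$ and $S:=s^2$. Over $[s_\eps,S]$ we consider the geodesics from $\psi$ and from $\chi$ to the common end point $[\bar v_\eps]_S$. Let $\psi_s,\chi_s$ be their values at time $s$. By the envelope property
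\[
\psi_s\geqslant[\bar v_\eps]_s\geqslant[v_\eps]_s,\qquad\chi_s\geqslant\psi_s-BT .
\]
We use the convexity of $L$ and of $\A_T$, the bound (\ref{Lbound}) at time $S$, and the fact that $s/S\to0$. As $s\to+\infty$ we obtain
\[
L(\chi)+\A_T(\psi,\chi)\geqslant L(\chi_s)+\A_T([v_\eps]_s,\chi_s)-o(1).
\]
Let now $0<\eta<\eps$ and $s\geqslant s_\eta$, and set $a:=[v_\eta]_s$. We have $0\leqslant v_\eta-v_\eps\leqslant\eps(M+|\kappa|)$. So by the concavity of $E$ and (\ref{CLN})
\[
\dd(a,[v_\eps]_s)=E(a)-E([v_\eps]_s)\leqslant C\eps .
\]
With $B':=B+2M$ we have $\chi_s\geqslant a-B'T$, and hence $\dd(a+cT,\chi_s)=0$ for $c\leqslant-B'$. The triangle inequality, integrated over $c\geqslant-B'$, gives
\[
\A_T(a,\chi_s)\leqslant\A_T([v_\eps]_s,\chi_s)+Ce^B\eps .
\]
Since $L(\psi)\leqslant C\eps$, we arrive at
\begin{equation}\label{pushed}
\Cc_T(\psi,\chi)\geqslant\Cc_T(a,\chi_s)+L(a)-Ce^B\eps-o(1).
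\end{equation}

\medskip\noindent{\bf STEP IV.} We let $a$ tend to the soliton.

We fix $0<\alpha<1$ and a compact set $Y'\subset Y\cap\{\delta>0\}$. By (\ref{mass}) and dominated convergence
\[
\lim_{\eta\to0}\lim_{s\to\infty}e^{-L(a)}=\int_Ye^{-u_Y}m_0=1 .
\]
For $\eta$ small we have $v_\eta=(1-\eta)v+\eta\kappa$ near $R^{-1}(Y')$. So, by (\ref{transplant}), for $\eta$ small and then $s$ large we have $|L(a)|\leqslant\alpha$ and
\[
\mu_a\geqslant(1-\alpha)R^*\mu_Y,\qquad\Omega_a\geqslant(1-\alpha)R^*\Omega_Y\qquad\text{over }R^{-1}(Y').
\]
The initial velocity $\beta$ of the geodesic of duration $T$ from $a$ to $\chi_s$ satisfies $\beta+B'\geqslant0$. Using (\ref{tangent}) we get
\[
\int_X\beta\,\Omega_a+\int_Xe^{-\beta}\mu_a\geqslant-B'+(1-\alpha)\int_{Y'}(1+f_Y+B')\,\Omega_Y .
\]
The right hand side tends to $1+\frac12\W_\infty$ as $\alpha\to0$ and $Y'$ exhausts $Y\cap\{\delta>0\}$. The proposition now follows from (\ref{lower}) and (\ref{pushed}).\hfill$\Box$

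\section{The length of the flow}

\begin{lemma}\label{rate}
For $t\geqslant1$ we have $\W_\infty-\W_t\leqslant Ct^{-4/3}$.
\end{lemma}

\begin{proof}
The function $w(t):=\W_\infty-\W_t$ decreases to $0$, and we may assume it is positive. Let $j,\eps,\psi$ be as in proposition \ref{almost}. We apply lemma \ref{reverse} with
\[
\varphi=\varphi_j,\qquad\chi=\varphi_{j+T},\qquad T>\tau:=\eps^{-3}.
\]
By (F1) its assumptions hold with a uniform $B$. Using (\ref{twosided}) and proposition \ref{almost} we find
\[
\int_j^{j+T}\W_t\,dt\geqslant\tau\,\W_j+(T-\tau)\W_\infty-C\eps-\frac{C}{\eps^2\tau}.
\]
We let $T\to+\infty$. Then $I_j:=\int_j^\infty w\,dt$ satisfies $I_j\leqslant\eps^{-3}w(j)+C\eps$. For $j$ large we can choose $\eps=w(j)^{1/4}$, and we obtain
\[
I_j^4\leqslant C\,w(j).
\]
By monotonicity $w(2j)\leqslant I_j/j$. So the numbers $b_m:=2^{m/3}I_{2^m}$ satisfy $b_{m+1}^4\leqslant Cb_m$, and they are bounded. Thus $I_j\leqslant Cj^{-1/3}$ and $w(2j)\leqslant Cj^{-4/3}$.
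\end{proof}

By (\ref{ev2}), lemma \ref{rate} controls only the difference $\|h\|^2-2\|q\|^2$. We now separate the two terms.

\begin{lemma}\label{length}
For $6/7<\vartheta\leqslant1$ and $T\geqslant1$ we have $\int_T^\infty\|h_t\|^\vartheta dt\leqslant C_\vartheta\,T^{1-7\vartheta/6}$.
\end{lemma}

\begin{proof}
We have $\int q\,\Omega=0$, so $Q:=\int q\,(\Delta^\Omega-2)q\,\Omega\geqslant0$. By (\ref{ev1}), (\ref{ev2}) and the Cauchy-Schwarz inequality for the form $\Delta^\Omega-2$ we have $2\|q\|^2\leqslant(Q\dot\W)^{1/2}$. From (\ref{ev3}), (\ref{ev2}) and $|q|\leqslant C$ we deduce
\begin{align*}
\frac d{dt}\|q\|^2&=-Q+\int_X(q|h|^2-q^3)\,\Omega\\
&\leqslant-Q+C(\|q\|^2+\dot\W)\;\leqslant\;-\|q\|^2+C'\dot\W .
\end{align*}
Integration over $[T/2,T]$ and lemma \ref{rate} give $\|q_T\|^2\leqslant CT^{-4/3}$. Integration over $[T,\infty)$ then gives the same bound for $\int_T^\infty\|q\|^2dt$, and by (\ref{ev2}) for $\int_T^\infty\|h\|^2dt$. By H\"older's inequality
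\[
\int_T^{2T}\|h\|^\vartheta dt\leqslant CT^{1-\vartheta/2}\,T^{-2\vartheta/3}.
\]
We conclude by summing over dyadic intervals.
\end{proof}

\section{The convergence of the gauge}

\subsection{Proof of the main theorem \ref{main}}

\noindent{\bf STEP I.} We show that the images $X_t$ converge.

Let $\varsigma_a:=(1-\Pi_t)Ds_a$. In a local holomorphic trivialization, the derivative of $s_a(t)\circ\gamma_t$ is
\[
\tfrac12\,\Pi_tDs_a-\tfrac12\,\zeta s_a=-\tfrac12\,\varsigma_a+\tfrac r2\,(\hat f_t-\zeta\varphi_t)\,s_a .
\]
The last term has no effect in $\PP^N$. So (F2) gives $|\dot\Phi_t|\leqslant C\sum|\varsigma_a|\circ\gamma_t$. By (\ref{Ds}), $\varsigma_a$ is the solution of minimal norm of $\db\varsigma=\db\zeta\cdot\nabla s_a$. We apply H\"ormander's estimate to $-rK_X=K_X-(r+1)K_X$ with the weight $(r+1)\varphi_t$. The measures $\Omega_{\varphi_t}$ and $\mu_{\varphi_t}$ are uniformly equivalent and $|\nabla s_a|\leqslant C$. Hence
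\begin{equation}\label{speed}
\|\dot\Phi_t\|_{L^2(\mu)}\leqslant C\sum_a\|\varsigma_a\|\leqslant C\|h_t\| .
\end{equation}
By lemma \ref{length} the maps $\Phi_t$ converge in $L^2(\mu)$. So the measures $(\Phi_t)_*\mu$ converge weakly. Along any subsequence as in (F3) their limit is $\mu_Y$, whose support is $Y$. Therefore all subsequences have the same limit variety $Y\subset\PP^N$.

\medskip\noindent{\bf STEP II.} We trap the trajectories.

We fix $c>0$. By (F3), for $t$ large $X_t\cap\{\varrho\geqslant c\}$ is covered by charts of uniform size in which the metric, $\hat f_t$ and the $s_a$ are bounded in every $C^k$ norm. The same is then true for $h$ and for $\varsigma_a$, since the matrix of $\Pi_tD$ is bounded by (F1). We interpolate between these bounds and the $L^2$ bounds (\ref{speed}). For $t$ large and every $k$ we obtain
\begin{equation}\label{point}
|\dot\Phi_t(x)|+|\nabla^kh_t|_{g_t}(x)\leqslant C_{c,k}\,\|h_t\|^{13/14}\qquad\text{if }\varrho(\Phi_t(x))\geqslant c .
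\end{equation}
The right hand side is integrable in time by lemma \ref{length}. So after some time $t_c$ no trajectory can cross the region $\{c\leqslant\varrho\leqslant2c\}$, in either direction. In other words
\begin{equation}\label{trap}
\varrho(\Phi_t(x))\geqslant2c\ \text{ for one }t\geqslant t_c
\quad\Longrightarrow\quad
\varrho(\Phi_{t}(x))>c\ \text{ for all }t\geqslant t_c .
\end{equation}
We define
\[
U:=\Bigl\{x\in X\mid\limsup_{t\to\infty}\varrho(\Phi_t(x))>0\Bigr\},\qquad\Sigma:=X\smallsetminus U .
\]
By (\ref{trap}) the set $U$ is open and $\varrho\circ\Phi_t\to0$ uniformly on $\Sigma$. Moreover each point of $U$ has a neighborhood on which (\ref{point}) holds for all large $t$, with a fixed $c$. On this neighborhood $\Phi_t$ converges uniformly.

We recall that $\dot g=-h$. So (\ref{point}) with $k=0$ shows that $g_t$ converges there to a metric. With $k=1$ it shows that the connections converge, and induction on $k$ gives smooth convergence. As $\omega$ is fixed, $J_t$ converges smoothly too. The functions $f_t$ are locally bounded in every $C^k$ norm on $U$, and they converge in $L^2$ because $\|q\|\leqslant\|h\|$. Hence they converge smoothly on $U$. The same argument applies to $\Phi_t$. By (F3) the limit $\Phi:(U,J)\to Y_\reg$ is holomorphic, with $\Phi^*\omega_Y=\omega$ and $\Phi^*f_Y=f$. In particular (\ref{soliton}) holds on $U$.

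\medskip\noindent{\bf STEP III.} We show that the local isometry $\Phi$ is bijective.

Suppose $\Phi(x)=\Phi(x')$ with $x\neq x'$. Near this point $X_t$ is a single graph over $Y$ for $t$ large. By the inverse function theorem the images under $\Phi_t$ of two disjoint neighborhoods of $x$ and $x'$ overlap. This is impossible, since $\Phi_t$ is an embedding.

Let now $p\in Y$ with $\varrho(p)>2c$. We choose $x_t\in X$ with $\Phi_t(x_t)\to p$, and we set $t':=\max(t_c,t_{c/2})$. By (\ref{trap}), for $t$ large $x_t$ lies in the compact set $\{\varrho\circ\Phi_{t'}\geqslant c\}$, and this set is contained in $U$. Any limit point of $x_t$ is mapped to $p$.

So $U\simeq Y_\reg$ is connected and $\mu(U)=\mu_Y(Y_\reg)=1$. Suppose that a subsequence of $g_t$ converges smoothly near some $x\in\Sigma$. Along it, any limit point of $\Phi_t(x)$ is a smooth Riemannian point of $Y$ at which $\varrho=0$. This contradicts (F3). We have proved (A) and (B).

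\medskip\noindent{\bf STEP IV.} We prove (C).

The length estimate is lemma \ref{length} with $\vartheta=1$. In the holomorphic gauge the equation (\ref{ev3}) loses its drift term and gives
\[
2\,\partial_tq\geqslant-\Delta q+2q-\dot\W ,
\]
with $\Delta\geqslant0$ the Riemannian Laplacian. The heat kernel of the flow between the times $t-1$ and $t$ is uniformly bounded \cite{Ba-Zh}. By Duhamel's formula
\[
\min_X\dot f_t=\min_Xq_t\geqslant-C\|q_{t-1}\|-C(\W_t-\W_{t-1}).
\]
The right hand side is integrable in time and $f_t$ is bounded. So $f_t(x)$ converges for every $x\in X$, and so does $\Omega_t=e^{-f_t}\mu$.\hfill$\Box$

\subsection{Proof of theorem \ref{cycles}}

The real algebraic function $\varrho$ has finitely many critical values on $Y_\reg$, so it has none in some interval $(0,c_0]$. We extend $\varrho\circ\Phi$ by zero over $\Sigma$. By (\ref{trap}) and (\ref{point}) the extension is the uniform limit of $\varrho\circ\Phi_t$ on $X$.

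The sets $N_c:=\{\varrho\circ\Phi\leqslant c\}$, $0<c\leqslant c_0$, form a basis of compact neighborhoods of $\Sigma$. Any two of them differ by a collar, because $\Phi$ is a diffeomorphism onto $Y_\reg$. Near $\partial N_c$ the convergence of $\varrho\circ\Phi_t$ is smooth. So for $t$ large $N_c$ is isotopic to $\Phi_t^{-1}(X_t\cap\{\varrho\leqslant c\})$. The continuity of \v Cech cohomology gives $\check H^*(\Sigma)=H^*(N_c)$.

Assume now that $Y_\sing$ is finite. By (\ref{trap}), after the time $t_c$ a trajectory stays either in $\{\varrho>c\}$ or in one component of $\{\varrho<2c\}$. In the first case (\ref{point}) applies. In the second case the diameter of the component tends to zero with $c$. So $\Phi_t$ converges uniformly on $X$, and the statement on distances follows from (F3). The first part of the proof, applied near one singular point, identifies the cohomology of its fiber.\hfill$\Box$

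\section{The singular set is not analytic in general}

We prove theorem \ref{counter}. All homology and cohomology groups have rational coefficients.

If $J_0$ is integrable and compatible with $\omega$ then $2\pi c_1(J_0)=[\omega]$. So $(X,J_0)$ is a Fano threefold with $b_2=b_3=2$ and $c_1^3=30$. In the classification of Mori-Mukai \cite{Mo-Mu} only the family 2.23 has these invariants. By \cite{Mi-Wa} and \cite{Ha-Li} the Hamilton-Tian limit $Y$ is one of the following.

\medskip\noindent{\bf (a)} The blow-up of the quadric cone over $\PP^1\times\PP^1$ along a smooth elliptic curve which avoids the vertex.

\medskip\noindent{\bf (b)} The blow-up of a smooth quadric threefold $Q$ along a non-reduced complete intersection supported on a smooth conic $\Gamma$. Its singular locus is a smooth rational curve.

\medskip
The exact sequence of the pair $(X,\Sigma)$ and Poincar\'e duality on $U\simeq Y_\reg$ give the exact sequence
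\[
H_3(Y_\reg)\to H_3(X)\to\check H^3(\Sigma)\to H_2(Y_\reg)\to H_2(X).
\]
In case (a) the cone without its vertex is a line bundle over $\PP^1\times\PP^1$. So $b_2(Y_\reg)=3>b_2(X)$, and the last arrow is not injective.

In case (b) we have $H^3_c(Q\smallsetminus\Gamma)=0$, because $H^3(Q)=0$ and $H^2(Q)\to H^2(\Gamma)$ is onto. The exceptional set of $Y\to Q$ is a $\PP^1$-bundle over $\Gamma$, so it has no odd cohomology. Hence $H^3(Y)=0$. Since $H^2(Y)\to H^2(Y_\sing)$ is onto, we get $H_3(Y_\reg)=H^3_c(Y_\reg)=0$. So the first arrow is not surjective.

In both cases $\check H^3(\Sigma)\neq0$. For product data on $X\times\PP^{n-3}$ the singular set is $\Sigma\times\PP^{n-3}$, which has nonzero \v Cech cohomology in degree $2n-3$. But a compact subset of an analytic set of codimension at least two has covering dimension at most $2n-4$. Its \v Cech cohomology vanishes in degree $2n-3$.\hfill$\Box$

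\section{Appendix A. The continuity of the mass}

The identity (\ref{mass}) is well known (see for example \cite{Bo-Jo}). We include the argument. The measures $m_z$ converge smoothly over compact subsets of $Y_\reg$. So it suffices to show that small neighborhoods of $Y_\sing$ have small $m_z$-mass, uniformly as $z\to0$.

The variety $\X$ is normal because $Y$ is, and $\sigma$ shows that $K_\X$ is $\mathbb Q$-Cartier. By inversion of adjunction \cite[theorem 5.50]{Ko-Mo} the pair $(\X,Y)$ is purely log terminal. We take a log resolution which is an isomorphism outside $Y_\sing$. Near a point of its central fiber there are coordinates $x_0,\dots,x_n$ in which $z=x_0^{k_0}\cdots x_p^{k_p}$ and the volume form $|\sigma\wedge(dz/z)^r|^{2/r}$ is comparable to $\prod_{i\leqslant p}|x_i|^{2a_i-2}dV$.

Here $a_i>0$ for the exceptional divisors and $a_i=0$ for the strict transform of $Y$. So we can assume $a_1,\dots,a_p>0$. The projection of a fiber to $(x_1,\dots,x_n)$ has at most $k_0$ sheets, and on each of them
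\[
m_z\leqslant C\,|x_0|^{2a_0}\prod_{i=1}^p|x_i|^{2a_i-2}\,dV(x_1,\dots,x_n).
\]
So for each exceptional divisor the region $\{|x_i|<\alpha\}$ has $m_z$-mass at most $C\alpha^{2a_i}$. Finitely many charts cover the central fiber, and (\ref{mass}) follows.

\end{document}
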